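\documentclass[nofootinbib]{revtex4}
\usepackage[centertags]{amsmath}
\usepackage{amssymb,amsthm}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\str}{Str}
\DeclareMathOperator{\sdet}{Sdet}
\DeclareMathOperator{\diag}{diag}
\newcommand{\I}{\mathcal{I}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\dete}[2]{\det\left( {#1} \right)_{i,j=1,\ldots,{#2}}}

\newtheorem{theorem}{Theorem}[section]

\begin{document}

\title{Gauss decomposition for supergroups and a short derivation of the
supersymmetric Leutwyler-Smilga and Berezin-Karpelevich integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the determinant formulas of Lehner, Wettig, Guhr, and
Wei for the Leutwyler-Smilga and Berezin-Karpelevich integrals over U$(m|n)$.
In the coordinates of the block Gauss decomposition, both integrands are
Gaussian in the anticommuting variables. For the Leutwyler-Smilga integral, the
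Gaussian integration supplies the factor that joins the Vandermonde
determinants of U$(m)$ and U$(n)$ into a single one of size $m+n$, and the
formula follows. The proof uses neither supergroup representations nor the
power series identity on which the earlier proof depends.
\end{abstract}

\maketitle

\section{Introduction}

Many partition functions in random matrix theory and quantum chromodynamics are
integrals over a unitary group, and a few of them can be written as
determinants. The best known is the integral of Harish-Chandra~\cite{HC} and of
Itzykson and Zuber~\cite{IZ}. The integrals of Berezin and
Karpelevich~\cite{BK} and of Leutwyler and Smilga~\cite{LS} are two others, and
they lead to determinants of Bessel functions. Models with both bosons and
fermions call for analogues of these integrals on supergroups~\cite{BER}.

Lehner, Wettig, Guhr, and Wei~\cite{LWGW} found such analogues of both Bessel
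determinants for U$(m|n)$, with general supermatrices as parameters. Their
Berezin-Karpelevich formula contains one determinant of size $m$ and one of
size $n$. Their main result, the Leutwyler-Smilga formula, contains a single
determinant of size $m+n$. To reach it they had to conjecture an identity
between two multiple power series, which He~\cite{He} proved ten years later.

Three lines of earlier work bear on these integrals.
(1) The diffusion equation method~\cite{IZ} was carried over to supermatrices
by Guhr~\cite{G91}. Guhr and Wettig~\cite{GW} used it for the
Berezin-Karpelevich integral with two supermatrix parameters.
(2) Character expansions~\cite{Bal,SW} were extended to supergroups in
Ref.~\cite{LWGW}, using the supercharacters and norms computed by Alfaro,
Medina, and Urrutia~\cite{AMU}. He's completion of this argument evaluates an
integral over U$(m+n)$ in two ways. It uses the Cartan decomposition, a
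confluent Berezin-Karpelevich integral, extensions of the Andr\'eief and Cauchy
identities, and an induction to fix a constant. References~\cite{LWGW}
and~\cite{He} together form the only earlier proof of the supersymmetric
Leutwyler-Smilga formula for all $m$ and $n$ that we know of.
(3) The invariant integral can be written down explicitly, as was done by
Scheunert and Zhang~\cite{SZ} and by Coulembier and Zhang~\cite{CZ}. Starting
from the latter work, Porubov~\cite{Por} recently sketched a derivation of the
supersymmetric Itzykson-Zuber formula. He simplifies the integrand by complex
translations, integrates out the anticommuting variables, and is left with
ordinary Itzykson-Zuber integrals. The Leutwyler-Smilga integral was computed
in explicit coordinates for U$(1|1)$ and U$(2|1)$ in Ref.~\cite{LWGW}.

Our proof belongs to the third line and is closest in method to
Ref.~\cite{Por}. Its main point is that, in Gauss coordinates, the
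anticommuting variables of the Leutwyler-Smilga integral contribute just the
factor $\prod_{i,j}(u_i-v_j)$, where $u_i$ and $v_j$ are the eigenvalues of two
ordinary unitary matrices. This factor completes two Vandermonde determinants
to a larger one, as in the familiar calculation of averages of characteristic
polynomials~\cite{BH}, and so explains the single determinant in the result.
The same coordinates factorize the Berezin-Karpelevich integral. Beyond
elementary superanalysis and the existence of the invariant measure, we use
only Weyl's integration formula and the ordinary Itzykson-Zuber formula.

The results are stated in Sec.~\ref{sec:statement}. In Sec.~\ref{sec:gauss} we
derive the form of the invariant integral in Gauss coordinates, and in
Sec.~\ref{sec:calc} we evaluate the two integrals. Section~\ref{sec:summary}
concludes. The appendices treat limiting cases, the normalization of the
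measure, and the one formula for ordinary groups that we need.

\section{Statement of the integrals}
\label{sec:statement}

Let $N=m+n$, let $\beta\in\mathbb{C}$, and let $A,B,C,D$ be $N\times N$
supermatrices, with commuting entries in the diagonal blocks and anticommuting
entries in the other two. They need not be invertible. The measure $d\mu$ is
the left- and right-invariant Berezin measure on U$(m|n)$~\cite{BER,AMU,CZ},
normalized by
\begin{equation}
  \label{eq:norm}
  \int d\mu(U)\,\omega(U)=1\:,\qquad
  \omega(U)\equiv\prod_{i=1}^m\prod_{j=1}^n (U^{-1})_{m+j,i}\,U_{i,m+j}\:.
\end{equation}
Appendix~\ref{sec:norm} shows that this normalization is possible and that it
is the one of Ref.~\cite{LWGW}. Haar measures on ordinary unitary groups have
total mass one. With $\Delta(x_1,\ldots,x_r)\equiv\prod_{i<j}(x_i-x_j)$ we put
\begin{equation}
  \Delta_{m,n}(x)\equiv\Delta(x_1,\ldots,x_m)\,\Delta(x_{m+1},\ldots,x_N)\:,
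  \qquad
  \Sigma(x)\equiv\prod_{i=1}^m\prod_{j=1}^n(x_i-x_{m+j})\:,
\end{equation}
and we abbreviate $\CC_r\equiv\prod_{k=1}^{r-1}k!$ and
$\kappa\equiv[N-(m-n)^2]/2$.

For the supersymmetric Leutwyler-Smilga integral
\begin{equation}
  \I_\text{LS}(A,B)\equiv\int d\mu(U)\exp\bigl(\beta\str(AU+BU^{-1})\bigr)
\end{equation}
we prove
\begin{equation}
  \label{eq:ls}
  \I_\text{LS}=\CC_m\,\CC_n\,\beta^{\kappa}\,
  \frac{\dete{\lambda_j^{N-i}I_{N-i}(2\beta\lambda_j)}{N}}{\Delta_{m,n}(x)}\:.
\end{equation}
Here $AB$ has the eigenvalues $x_j=\lambda_j^2$, with the $m$ bosonic ones
listed first, and $I_k$ denotes the modified Bessel function.

For the supersymmetric Berezin-Karpelevich integral
\begin{equation}
  \I_\text{BK}(A,B,C,D)\equiv\int d\mu(U)\int d\mu(V)
  \exp\bigl(\beta\str(UAVB+U^{-1}CV^{-1}D)\bigr)
\end{equation}
we prove
\begin{equation}
  \label{eq:bk}
  \I_\text{BK}=\CC_m^2\,\CC_n^2\,\beta^{2\kappa}\,
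  \frac{\Sigma(x)\,\Sigma(y)}{\Delta_{m,n}(x)\,\Delta_{m,n}(y)}\,
  \dete{I_0(2\beta\lambda_i\mu_j)}{m}\,
  \dete{I_0(2\beta\lambda_{m+i}\mu_{m+j})}{n}\:,
\end{equation}
where now $BC$ has the eigenvalues $x_j=\lambda_j^2$ and $AD$ has the
eigenvalues $y_j=\mu_j^2$.

As in Ref.~\cite{LWGW}, speaking of eigenvalues presupposes that the product in
question is conjugate under Gl$(m|n)$ to a diagonal matrix. If it is not, or if
a denominator vanishes, the formulas hold as limits, see
App.~\ref{sec:limits}.

\section{Gauss decomposition for supergroups}
\label{sec:gauss}

Our integrands are holomorphic on Gl$(m|n)$. For such a function $f$, Weyl's
unitary trick extends the invariance of the measure to the complex supergroup,
\begin{equation}
  \label{eq:inv}
  \int d\mu(U)\,f(SUT)=\int d\mu(U)\,f(U)
  \qquad\text{for all } S,T\in\text{Gl}(m|n)\:.
\end{equation}
Indeed, the left-hand side is holomorphic in $S$ and $T$, and it is constant on
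U$(m|n)$, which is a real form of the connected supergroup Gl$(m|n)$. The same
holds for ordinary unitary groups.

The diagonal blocks of an invertible supermatrix are invertible, because the
other entries are nilpotent. Hence every $U\in\text{Gl}(m|n)$ has a unique
factorization
\begin{equation}
  \label{eq:gauss}
  U=L(\eta)\,g\,R(\theta)\:,\qquad
  L(\eta)=\begin{pmatrix}1&0\\ \eta&1\end{pmatrix},\quad
  g=\begin{pmatrix}u&0\\0&v\end{pmatrix},\quad
  R(\theta)=\begin{pmatrix}1&\theta\\0&1\end{pmatrix},
\end{equation}
where the $m\times n$ matrix $\theta$ and the $n\times m$ matrix $\eta$ have
anticommuting entries. Explicitly,
\begin{equation}
  \label{eq:blocks}
  U=\begin{pmatrix}u&u\theta\\ \eta u&v+\eta u\theta\end{pmatrix},\qquad
  U^{-1}=\begin{pmatrix}u^{-1}+\theta v^{-1}\eta&-\theta v^{-1}\\
  -v^{-1}\eta&v^{-1}\end{pmatrix}.
\end{equation}
These coordinates are global, so the holomorphic functions on Gl$(m|n)$ are
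exactly the polynomials in $\theta$ and $\eta$ whose coefficients are
holomorphic in $g\in\text{Gl}(m)\times\text{Gl}(n)$.

Let $\int d\theta\,d\eta$ extract the coefficient of the top monomial
\begin{equation}
  \Omega(\theta,\eta)\equiv\prod_{i=1}^m\prod_{j=1}^n\theta_{ij}\eta_{ji}\:.
\end{equation}
We use two elementary facts about $\Omega$. It is the term of highest degree in
$\exp\tr(\theta\eta)=\prod_{i,j}(1+\theta_{ij}\eta_{ji})$, and a linear
substitution in $\theta$ or in $\eta$ multiplies it by the determinant of the
substitution. For example, Eqs.~\eqref{eq:norm} and~\eqref{eq:blocks} give
\begin{equation}
  \label{eq:omega}
  \omega(U)=\Omega(u\theta,v^{-1}\eta)=\frac{\Omega(\theta,\eta)}{\rho(g)}\:,
  \qquad \rho(g)\equiv\frac{(\det v)^m}{(\det u)^n}\:.
\end{equation}

We claim that for every holomorphic $f$,
\begin{equation}
  \label{eq:measure}
  \int d\mu(U)\,f(U)=\int_{\text{U}(m)\times\text{U}(n)}dg\,\rho(g)
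  \int d\theta\,d\eta\;f\bigl(L(\eta)\,g\,R(\theta)\bigr)\:.
\end{equation}
This is a coordinate version of the known descriptions of the invariant
integral~\cite{SZ,CZ}, but it follows directly from invariance in two steps.

First, $U\to L(\varepsilon)UR(\varepsilon')$ translates $\eta$ and $\theta$ and
fixes $g$. By Eq.~\eqref{eq:inv}, the derivative of a holomorphic function with
respect to any entry $\xi$ of $\eta$ or $\theta$ therefore has integral zero. A
term $t$ of $f$ that does not contain $\xi$ is such a derivative, since
$t=\partial_\xi(\xi t)$. Thus only the top term of $f$ contributes. It equals
\begin{equation}
  F(g)\,\Omega(\theta,\eta)=(\rho F)(g)\,\omega(U)\:,\qquad
  F(g)\equiv\int d\theta\,d\eta\;f\bigl(L(\eta)\,g\,R(\theta)\bigr)\:.
\end{equation}

Second, for $k=\diag(k_1,k_2)\in\text{U}(m)\times\text{U}(n)$ the translation
$U\to kU$ sends $(\eta,g,\theta)$ to $(k_2\eta k_1^{-1},kg,\theta)$. It
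multiplies both $\Omega$ and $\rho(g)$ by $\rho(k)$, and so it fixes $\omega$.
Averaging over $k$ therefore replaces $(\rho F)(g)$ by
$\int dk\,(\rho F)(kg)$ without changing the integral. By Eq.~\eqref{eq:inv}
for ordinary groups, this average is independent of $g$. Hence
\begin{equation}
  \label{eq:proportional}
  \int d\mu(U)\,f(U)=\int dk\,\rho(k)F(k)\;\int d\mu(U)\,\omega(U)\:,
\end{equation}
which proves Eq.~\eqref{eq:measure}.

The same argument applies to the image of $d\mu$ under $U\to U^{-1}$. That
measure is also left- and right-invariant, and it has the same normalization
because $\omega(U^{-1})=\Omega(\theta v^{-1},\eta u)=\omega(U)$. We may thus
also substitute $U\to U^{-1}$ in our integrals.

\section{Calculation of the integrals}
\label{sec:calc}

We work with $\beta=1$ and recover general $\beta$ by scaling the parameters.
Write $X=\diag(x_1,\ldots,x_N)=\diag(X_1,X_2)$, with blocks of sizes $m$ and
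$n$, and similarly $Y=\diag(Y_1,Y_2)$. Each integral will first be reduced to
these diagonal parameters. Both sides of Eqs.~\eqref{eq:ls} and~\eqref{eq:bk}
are then entire in the $x_j$ and $y_j$ once the denominators are cleared. It is
therefore enough to treat distinct complex eigenvalues, and nilpotent parts are
covered by Taylor expansion. The Bessel functions arise from
\begin{equation}
  \label{eq:bessel}
  \oint\frac{dz}{2\pi\mathrm{i}z}\,z^k\,e^{\mu^2z+\lambda^2/z}
  =\sum_{l=0}^\infty\frac{\mu^{2l}\lambda^{2(l+k)}}{l!\,(l+k)!}
  =\Bigl(\frac{\lambda}{\mu}\Bigr)^{k}I_k(2\lambda\mu)\:.
\end{equation}

\subsection{Supersymmetric Leutwyler-Smilga integral}
\label{sec:ls}

If $A$ is invertible, the substitution $U\to A^{-1}U$ gives
$\I_\text{LS}(A,B)=\I_\text{LS}(1,AB)$, and by continuity this holds for all
$A$. The substitution $U\to SUS^{-1}$ then shows that only the conjugacy class
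of $AB$ matters. We may therefore choose
\begin{equation}
  A=\diag(X_1,1)\:,\qquad B=\diag(1,X_2)\:,
\end{equation}
which keeps the parameters away from the anticommuting variables. By
Eq.~\eqref{eq:blocks} and $\tr(\eta u\theta)=-\tr(u\theta\eta)$,
\begin{equation}
  \str(AU+BU^{-1})=\tr(X_1u+u^{-1})-\tr(v+X_2v^{-1})
  +\tr\bigl[(u\theta+\theta v^{-1})\,\eta\bigr]\:.
\end{equation}
The integral over $\theta$ and $\eta$ in Eq.~\eqref{eq:measure} gives the
determinant of the linear map $\theta\mapsto u\theta+\theta v^{-1}$. If $u$ and
$v$ have the eigenvalues $u_i$ and $v_j$, this map has the eigenvalues
$u_i+v_j^{-1}$, and
\begin{equation}
  \rho(g)\prod_{i,j}\bigl(u_i+v_j^{-1}\bigr)
  =\prod_{i,j}\bigl(u_i^{-1}+v_j\bigr)\:.
\end{equation}
After the substitutions $u\to u^{-1}$ and $v\to-v$, which preserve the Haar
measures, we have
\begin{equation}
  \label{eq:key}
  \I_\text{LS}=\int_{\text{U}(m)}du\int_{\text{U}(n)}dv\;
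  e^{\tr(u+X_1u^{-1})}\,e^{\tr(v+X_2v^{-1})}
  \prod_{i=1}^m\prod_{j=1}^n(u_i-v_j)\:.
\end{equation}

Now pass to the eigenvalues $(z_1,\ldots,z_N)=(u_1,\ldots,u_m,v_1,\ldots,v_n)$
by applying Theorem~\ref{th:ordinary} to $u$ and to $v$. The product in
Eq.~\eqref{eq:key} is $\Sigma(z)$, so
\begin{equation}
  \label{eq:torus}
  \I_\text{LS}=\frac{\CC_m\,\CC_n}{\Delta_{m,n}(x)}
  \oint\prod_{j=1}^N\left(\frac{dz_j}{2\pi\mathrm{i}z_j}\,e^{z_j+x_j/z_j}\right)
  \Delta_{m,n}(z)\,\Sigma(z)\:.
\end{equation}
The last two factors form a single Vandermonde determinant,
\begin{equation}
  \label{eq:vandermonde}
  \Delta_{m,n}(z)\,\Sigma(z)=\Delta(z_1,\ldots,z_N)=\dete{z_j^{N-i}}{N}\:.
\end{equation}
Its $j$-th column depends only on $z_j$, so we can integrate column by column.
By Eq.~\eqref{eq:bessel}, the entry $z_j^{N-i}$ becomes
$\lambda_j^{N-i}I_{N-i}(2\lambda_j)$. This is Eq.~\eqref{eq:ls} for $\beta=1$.

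The scaling $(A,B)\to(\beta A,\beta B)$ replaces $\lambda_j$ by
$\beta\lambda_j$. The resulting power of $\beta$ is
$N(N-1)/2-m(m-1)-n(n-1)=\kappa$, and Eq.~\eqref{eq:ls} is proved.

\subsection{Supersymmetric Berezin-Karpelevich integral}
\label{sec:bk}

The substitutions $U\to B^{-1}U$ and $V\to A^{-1}V$, together with continuity,
give $\I_\text{BK}(A,B,C,D)=\I_\text{BK}(1,1,BC,AD)$. The substitutions
$U\to SUT^{-1}$ and $V\to TVS^{-1}$ then conjugate $BC$ and $AD$ independently.
We may therefore choose $A=C=1$, $B=X$, and $D=Y$. After $V\to V^{-1}$ the
exponent is $E=\str(UV^{-1}X+U^{-1}VY)$.

Insert $U=L(\eta)gR(\theta)$ and $V=L(\eta')hR(\theta')$ with $h=\diag(u',v')$.
The cyclicity of the supertrace gives
\begin{align}
  E&=\str\bigl[g\,R(\theta-\theta')\,h^{-1}\,L(-\eta')XL(\eta)\bigr]
  +\str\bigl[g^{-1}L(\eta'-\eta)\,h\,R(\theta')YR(-\theta)\bigr]\notag\\
  &=\str(gh^{-1}X+g^{-1}hY)+\tr(u\phi\,v'^{-1}\chi)+\tr(u'\phi'\,v^{-1}\chi')\:,
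  \label{eq:E}
\end{align}
where the off-diagonal blocks are
\begin{equation}
  \phi=\theta-\theta'\:,\quad \phi'=\theta'Y_2-Y_1\theta\:,\qquad
  \chi=X_2\eta-\eta'X_1\:,\quad \chi'=\eta'-\eta\:.
\end{equation}
For each $i$ and $j$, the map
$(\theta_{ij},\theta'_{ij})\mapsto(\phi_{ij},\phi'_{ij})$ has determinant
$y_{m+j}-y_i$, and the map
$(\eta_{ji},\eta'_{ji})\mapsto(\chi_{ji},\chi'_{ji})$ has determinant
$x_{m+j}-x_i$. The exponential of the last two terms of Eq.~\eqref{eq:E} thus
has the top term
\begin{equation}
  \Omega(u\phi,v'^{-1}\chi)\,\Omega(u'\phi',v^{-1}\chi')
  =\frac{\Omega(\phi,\chi)\,\Omega(\phi',\chi')}{\rho(g)\rho(h)}
  =\frac{\Sigma(x)\,\Sigma(y)}{\rho(g)\rho(h)}\,
  \Omega(\theta,\eta)\,\Omega(\theta',\eta')\:.
\end{equation}
The denominator cancels the weights in Eq.~\eqref{eq:measure}, and the
remaining integral factorizes. Removing the sign in the supertrace by $v\to-v$,
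we obtain
\begin{equation}
  \label{eq:factor}
  \I_\text{BK}=\Sigma(x)\,\Sigma(y)\,K_m(X_1,Y_1)\,K_n(X_2,Y_2)\:,\qquad
  K_m(X_1,Y_1)\equiv\int du\,du'\,e^{\tr(uu'^{-1}X_1+u^{-1}u'Y_1)}\:.
\end{equation}

To evaluate $K_m$, put $u'=wu$. The integral over $u$ is then the
Itzykson-Zuber integral~\eqref{eq:iz}, which is a class function of $w$.
Theorem~\ref{th:ordinary} applied to $w$ yields
\begin{align}
  K_m(X_1,Y_1)&=\int dw\,e^{\tr(X_1w^{-1})}\int du\,e^{\tr(u^{-1}wuY_1)}\notag\\
  &=\frac{\CC_m^2}{\Delta(x_1,\ldots,x_m)\,\Delta(y_1,\ldots,y_m)}
  \oint\prod_{i=1}^m\left(\frac{dz_i}{2\pi\mathrm{i}z_i}\,e^{x_i/z_i}\right)
  \dete{e^{z_iy_j}}{m}\:.
\end{align}
Integration row by row turns the entry $e^{z_iy_j}$ into
$I_0(2\lambda_i\mu_j)$, by Eq.~\eqref{eq:bessel}. The same calculation applies
to $K_n$, so Eq.~\eqref{eq:factor} becomes Eq.~\eqref{eq:bk} for $\beta=1$.

The scaling $(A,C)\to(\beta A,\beta C)$ multiplies all $x_j$ and $y_j$ by
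$\beta$. Since $\Sigma/\Delta_{m,n}$ is homogeneous of degree $\kappa$,
Eq.~\eqref{eq:bk} is proved.

\section{Summary and outlook}
\label{sec:summary}

Both formulas of Ref.~\cite{LWGW}, including their constants, follow from one
Gaussian integration over the anticommuting variables and the ordinary
Itzykson-Zuber formula. The power series identity conjectured there and proved
in Ref.~\cite{He} is not needed. It can instead be deduced by comparing
Eq.~\eqref{eq:ls} with the character expansion of $\I_\text{LS}$.

Reference~\cite{LWGW} also raised the problem of including a superdeterminant
in the Leutwyler-Smilga integrand. For integer $\nu$ and invertible $A$, a
factor $\sdet(AU)^\nu$ does not affect the reduction to diagonal parameters in
Sec.~\ref{sec:ls}. Since $\sdet U=\det u/\det v$, it multiplies the integrand
of Eq.~\eqref{eq:torus} by $[(-1)^nx_1\cdots x_m/(z_1\cdots z_N)]^\nu$. Hence
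\begin{equation}
  \int d\mu(U)\,\sdet(AU)^\nu\,e^{\str(AU+BU^{-1})}
  =(-1)^{n\nu}\,\CC_m\,\CC_n\,(x_1\cdots x_m)^\nu\,
  \frac{\dete{\lambda_j^{N-i-\nu}I_{N-i-\nu}(2\lambda_j)}{N}}
  {\Delta_{m,n}(x)}\:.
\end{equation}
As Eq.~\eqref{eq:measure} holds for every holomorphic integrand, it may shorten
other calculations on U$(m|n)$ as well.

\appendix

\section{Non-diagonalizable supermatrices and coinciding eigenvalues}
\label{sec:limits}

The integrands are entire in $\beta$ and in the entries of the parameters, and
the manifold underlying U$(m|n)$ is compact. By the first steps of
Secs.~\ref{sec:ls} and~\ref{sec:bk}, $\I_\text{LS}$ is therefore an entire
function of $\beta$ and $AB$, and $\I_\text{BK}$ is an entire function of
$\beta$, $BC$, and $AD$. A supermatrix whose numerical part has $N$ distinct
eigenvalues is diagonalizable~\cite{BER}, and such supermatrices are dense.
Along any sequence of them that tends to the given products, the right-hand
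sides of Eqs.~\eqref{eq:ls} and~\eqref{eq:bk} thus converge to the integrals.
This justifies the limiting procedures of Ref.~\cite{LWGW} in all dimensions.
The case $\beta=0$ is a limit in the same way.

\section{Normalization of the measure}
\label{sec:norm}

Equation~\eqref{eq:proportional} was derived without fixing the scale of
$d\mu$. If $\int d\mu\,\omega$ vanished, every polynomial in the entries of $U$
and $U^\dagger=U^{-1}$ would have integral zero. By the Weierstrass
approximation theorem these polynomials are dense in the smooth functions on
U$(m|n)$, so $d\mu$ would be zero. Hence Eq.~\eqref{eq:norm} can be imposed.

In Ref.~\cite{LWGW} the scale is fixed implicitly, through the norms of the
representations taken from Ref.~\cite{AMU}. To compare the two conventions it
suffices to compare one nonzero term of $\I_\text{LS}$ at $\beta=1$. The
character expansion of Ref.~\cite{LWGW} begins with the $m\times n$ rectangular
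Young diagram. Its contribution is $\Sigma(x)/H$, where
$H=\CC_N/(\CC_m\CC_n)$ is the product of the hook lengths. On the other hand,
$\lambda^kI_k(2\lambda)=x^k/k!+O(x^{k+1})$, so Eq.~\eqref{eq:ls} begins with
\begin{equation}
  \frac{\CC_m\,\CC_n}{\CC_N}\,\frac{\Delta(x_1,\ldots,x_N)}{\Delta_{m,n}(x)}
  =\frac{\Sigma(x)}{H}\:.
\end{equation}
The two normalizations therefore agree, including the sign.

\section{An integral over the ordinary unitary group}

Let $x=\diag(x_1,\ldots,x_r)$ and $z=\diag(z_1,\ldots,z_r)$, and let
$\oint Dz$ denote integration over the unit circles with the measure
$\prod_j dz_j/(2\pi\mathrm{i}z_j)$. Weyl's integration formula~\cite{Weyl}
states that for continuous $f$,
\begin{equation}
  \label{eq:weyl}
  \int_{\text{U}(r)}du\,f(u)=\frac{1}{r!}\oint Dz\,\Delta(z)\,\Delta(z^{-1})
  \int_{\text{U}(r)}dw\,f(wzw^{-1})\:.
\end{equation}
The Itzykson-Zuber formula~\cite{HC,IZ} states that for complex $x$ and $z$,
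each with distinct entries,
\begin{equation}
  \label{eq:iz}
  \int_{\text{U}(r)}dw\,e^{\tr(xwzw^{-1})}
  =\CC_r\,\frac{\dete{e^{x_iz_j}}{r}}{\Delta(x)\,\Delta(z)}\:.
\end{equation}
The following theorem is a standard combination of the two.

\begin{theorem}
  \label{th:ordinary}
  If $\varphi$ is a continuous class function on $\mathrm{U}(r)$ and
  $x_1,\ldots,x_r$ are distinct complex numbers, then
  \begin{equation}
    \int_{\mathrm{U}(r)}du\,\varphi(u)\,e^{\tr(xu^{-1})}
    =\frac{\CC_r}{\Delta(x)}\oint Dz\,\varphi(z)\,\Delta(z)
    \prod_{j=1}^re^{x_j/z_j}\:.
  \end{equation}
\end{theorem}
\begin{proof}
  Apply Eq.~\eqref{eq:weyl}, and then Eq.~\eqref{eq:iz} with $z^{-1}$ in place
  of $z$. The factor $\Delta(z^{-1})$ cancels, and the left-hand side becomes
  \begin{equation}
    \frac{\CC_r}{r!\,\Delta(x)}\oint Dz\,\varphi(z)\,\Delta(z)\,
    \dete{e^{x_i/z_j}}{r}\:.
  \end{equation}
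  Since $\varphi(z)\Delta(z)$ is antisymmetric, each of the $r!$ terms of the
  determinant contributes the same as the diagonal term.
\end{proof}

\end{document}
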